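\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}^1}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}

\title{On the average running time of $2$-adic gcd algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider three gcd algorithms that read only the lowest bits of their arguments: the plus-minus algorithm of Brent and Kung, the binary division algorithm of Stehl\'e and Zimmermann, and the division steps of Bernstein and Yang. For each of them let $\rho(X)$ be the average running time on inputs of size at most $X$. We prove, without any unproved hypothesis, that $\rho(X)/\log X$ converges to a constant given by a Lyapunov exponent. For every $\epsilon>0$, the running time is within $\epsilon\log X$ of the average outside a set of inputs whose density is a negative power of $X$. Along the way we show that the Furstenberg measures of these algorithms have entropy dimension one.
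\end{abstract}

\section{Introduction}

The average number of steps of Euclid's algorithm has been understood since Heilbronn \cite{Hei} and Dixon \cite{Dix}. For the binary algorithm, a model was proposed by Brent \cite{Bre}, developed by Vall\'ee \cite{Val98} and made rigorous by Morris \cite{Mor}. For an overview, see \cite{Val06}. Both algorithms compare the sizes of their arguments. In hardware and in cryptographic software one prefers algorithms that never do so. These are two-variable relatives of the Collatz map, since congruences modulo powers of $2$ decide which linear map is applied next.

We study three such algorithms. Each takes a pair of integers $(u,v)$ with $u$ odd and halts when $v=0$. Logarithms are to base $2$.

The \textit{plus-minus algorithm} of Brent and Kung \cite{BK}, in the form of \cite[Exercise 4.5.2--40]{Knu}, starts with a counter $\delta=0$ and repeats the following pass. Halve $v$ until it is odd, adding $1$ to $\delta$ at each halving. If $\delta>0$, exchange $u$ and $v$ and replace $\delta$ by $-\delta$. Then replace $v$ by whichever of $\frac{u+v}{2}$, $\frac{u-v}{2}$ is even. Let $\tau_1(u,v)$ be the number of passes.

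The \textit{binary division algorithm} of Stehl\'e and Zimmermann \cite{SZ}, applied to $u$ and $2v$, repeats the map
$$(u,v)\mapsto\left(u',\frac{qu'+u}{2^{e+1}}\right).$$
Here $e\geq1$ is such that $u'=2^{1-e}v$ is odd, and $q$ is the odd number with $|q|<2^e$ that makes the fraction an integer. Let $\tau_2(u,v)$ be the number of repetitions.

The \textit{division steps} of Bernstein and Yang \cite{BY} start with $\delta=1$ and repeat
$$(\delta,u,v)\mapsto\begin{cases}\left(1-\delta,\,v,\,\frac{v-u}{2}\right)&\text{if $\delta>0$ and $v$ is odd},\\[2pt] \left(1+\delta,\,u,\,\frac{v+(v\bmod 2)u}{2}\right)&\text{otherwise}.\end{cases}$$
Let $\tau_3(u,v)$ be the number of steps.

Define the \textit{average running time} $\rho_i(X)$ as the mean of $\tau_i$ over the inputs with $|u|,|v|\leq X$. In the worst case all three running times are $O(\log X)$. To our knowledge no asymptotic formula for $\rho_1$ or $\rho_3$ has been proved. The closest earlier work is that of Daireaux, Maume-Deschamps and Vall\'ee \cite{DMV}. They modelled binary division by a product of random matrices and expressed the leading term of $\rho_2$ through its Lyapunov exponent. As far as we know, the passage from that model to integer inputs has so far needed a conjecture on the spectrum of a transfer operator.

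In Section \ref{average} we attach an explicit random matrix product to each algorithm. Its top Lyapunov exponent $\lambda_i$ is negative. Our main result is the following.

\begin{thm}\label{main}
Put $C_1=2/|\lambda_1|$, $C_2=1/|\lambda_2|$ and $C_3=4/|\lambda_3|$. For $i=1,2,3$,
$$\lim_{X\rightarrow\infty}\frac{\rho_i(X)}{\log X}=C_i.$$
Moreover, for every $\epsilon>0$ there is $c>0$ such that all but $O(X^{2-c})$ of the inputs with $|u|,|v|\leq X$ satisfy $|\tau_i(u,v)-C_i\log X|\leq\epsilon\log X$.
\end{thm}

The obstacle is the same as for the Collatz map. The first decisions of the algorithm behave like coin tosses, as in the work of Terras \cite{Ter} and Everett \cite{Eve}. But an input contains only $2\log X$ bits, and in the random model a complete run takes more than $2\log X$ halvings. So the end of the run cannot be read off from the residue class of the input.

Inselmann \cite{Ins1} overcame this obstacle for the Collatz map on $\mathbb{F}_2[x]$, and we follow his plan. He cuts the orbit into stages and compares the state at the start of each stage with the image of the input under a measure-preserving map. The exponentially small exceptional sets of all stages can then be pulled back to the input, and a worst-case bound deals with what remains. In \cite{Ins2} he adapted this plan to the Collatz map on the integers.

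In both papers the multipliers commute, so that an iterate is essentially determined by the number of odd steps. Our matrices do not commute, and they could conceivably push most inputs into a thin set of directions. We show that they do not: outside an exceptional set, each stage preserves normalized counting measure up to an arbitrarily small exponential factor. The reason is that the limiting distribution of directions has entropy dimension one. Hochman and Solomyak \cite{HS}, building on \cite{Hoc}, computed this dimension for random walks with finitely many algebraic generators. Our walks have infinitely many generators, so in Section \ref{entropy} we adapt their method and give a complete proof.

\section{On the average running time}\label{average}

Let $\Omega=\{(u,v)\in\Z_2^2\mid u\text{ odd}\}$, where $\Z_2$ is the ring of $2$-adic integers. We write $\|\cdot\|$ for the Euclidean norm and for its operator norm, and $\PP$ for the set of lines through the origin of $\R^2$.

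\begin{defn}\label{scheme}
A \textit{division scheme} is a countable family $(M_a)_{a\in\A}$ of invertible $2\times2$ matrices with the following properties.
\begin{enumerate}
\item $M_a^{-1}$ has integer entries, and $p_a=|\det M_a|$ equals $2^{-\kappa(a)}$ for an integer $\kappa(a)\geq1$.
\item The sets $\Omega_a=M_a^{-1}\Omega$ are pairwise disjoint subsets of $\Omega$, and $\sum_ap_a=1$.
\item $\sup_a\|M_a\|<\infty$, and $\sum_ap_a^{1-t}<\infty$ for some $t>0$.
\item The subgroup of $\mathrm{PGL}_2(\R)$ generated by the $M_a$ is unbounded and preserves no finite non-empty subset of $\PP$.
\end{enumerate}
For $z\in\Omega_a$ we call $a$ the \textit{digit} of $z$ and put $T(z)=M_az$. A \textit{cost} is a function $f:\A\rightarrow[0,\infty)$ with $f=O(\kappa)$.
\end{defn}

The partial map $T$ sends integer points to integer points. For a word $w=a_1\cdots a_k$ put
$$M_w=M_{a_k}\cdots M_{a_1},\qquad \kappa(w)=\sum_i\kappa(a_i),\qquad p(w)=2^{-\kappa(w)}.$$
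A \textit{random word} has independent letters with law $(p_a)$, and $S_n$ denotes the matrix of a random word of length $n$. Define
$$h=\sum_ap_a\kappa(a),\qquad \bar f=\sum_ap_af(a),\qquad \lambda=\lim_{n\rightarrow\infty}\frac1n\E\log\|S_n\|,\qquad \gamma=h+2\lambda.$$
Thus $h$ is the entropy of one letter. We call the scheme \textit{contracting} if $\lambda<0$. In that case $h-\gamma=2|\lambda|>0$.

\begin{lem}\label{examples}
Each of the three algorithms defines a contracting division scheme and a cost $f$, with $\bar f=2,1,4$ respectively. If $z$ has the successive digits $a_1,\ldots,a_{j+1}$, then
$$\tau_i(z)=f(a_1)+\cdots+f(a_j)+\tau_i(T^jz).$$
Furthermore, $\tau_i(z)=O(\log(2+\|z\|))$.
\end{lem}

\begin{proof}
We cut each run into rounds, after each of which the counter, if there is one, has its initial value.

For binary division a round is one repetition. For division steps it is the stretch between two visits to $\delta=1$. It consists of $e-1$ halvings, one exchanging step, and $e$ steps with $\delta\leq0$. In both cases the digit is a pair $(e,q)$ with $e\geq 1$ and $q$ odd, and
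$$M_{(e,q)}=\begin{pmatrix}0&2^{1-e}\\ \pm2^{-e-1}&q4^{-e}\end{pmatrix}.$$
Binary division has the sign $+$, the range $|q|<2^e$ and the cost $1$. Division steps have the sign $-$, the range $0<q<2^{e+1}$ and the cost $2e$. For each $e$ there are $2^e$ digits, with $\kappa=2e$. So $e$ takes the value $j$ with probability $2^{-j}$, and properties 1--3 follow. For the norm $\max(|u|,2|v|)$, binary division has $\|M_a\|\leq\frac34$, which gives $\lambda<0$ and the worst-case bound. Division steps have $\|M_a\|\leq3\cdot2^{-e}$ for this norm, so $\lambda\leq\log3-2<0$. Their worst-case bound is \cite[Theorem 11.2]{BY}: if $u^2+4v^2\leq5\cdot4^d$, at most $(49d+80)/17$ steps are needed.

We describe the plus-minus algorithm by \textit{moves}. If $v$ is even, halve it. If $v$ is odd, perform the exchange when $\delta>0$, and then replace $v$ by the integer among $\frac{u\pm v}{4}$. In either case add $1$ to $\delta$. The moves of the second kind correspond to the passes. A round is the stretch between two visits to $\delta=0$. It consists of one arbitrary move, $e-1$ halvings, one exchanging move, and $e-1$ arbitrary moves. Its digit is the list of these moves with their signs, and its cost is the number of passes.

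The inverse of a move is an integer matrix that maps $\Omega$ onto the part of $\Omega$ where that move is taken. Its determinant is $2$ for a halving and $\pm4$ otherwise. Hence $p_a$ is the probability of the list $a$ when halvings and the two signs occur independently with probabilities $\frac12,\frac14,\frac14$. Again $e=j$ has probability $2^{-j}$, and $\kappa\leq4e$. The mean cost is $\frac12+1+\frac12=2$. Let $m=\max(|u|,|v|)$ at the start of the round. The new $u$ has size at most $2^{-e}m$, and by induction $|v|\leq2^{-j}m$ after $j$ of the last $e$ moves. So $\|M_a\|\leq2^{-e}$ for the maximum norm. This gives properties 1--3 and $\lambda<0$. It also gives the worst-case bound, because a round has at most $2e$ passes and an unfinished round has at most one.

For property 4 we use the slope $s=v/u$ as a coordinate on $\PP$. If $a=(e,q)$ and $b=(e,q')$ with $q\neq q'$, then $M_aM_b^{-1}$ is a non-trivial translation. For the plus-minus algorithm, digits that differ only in their last move give the maps $s\mapsto\frac12-s$ and $s\mapsto2s-\frac12$, whose commutator is a non-trivial translation. A translation generates an unbounded group, and its only finite invariant set is $\{\infty\}$. In each scheme some $M_a$ moves the point $\infty$.

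Finally, a point with $v=0$ has no digit. So if $z$ has $j+1$ digits, the algorithm does not halt during the first $j$ rounds, and the formula for $\tau_i(z)$ follows.
\end{proof}

From now on we fix a contracting division scheme and a cost. Implied constants may depend on both. For $x,y\in\PP$ let $d(x,y)$ be the sine of the angle between them. For an invertible matrix $g$ put
$$\sigma(g)=\log\frac{\|g\|^2}{|\det g|},\qquad g'(x)=\frac{|\det g|}{\|gz\|^2},$$
where $z$ is a unit vector in $x$. Let $\theta(g)$ be a major axis of the image of the unit disc, and let $x_g$ be a line that $g$ stretches least.

\begin{lem}\label{basic}
The following holds.
\begin{enumerate}
\item The points whose first digits form the word $w$ are those of $\Omega_w=M_w^{-1}\Omega$. If $L>\kappa(w)$ and $Q\subseteq\Z^2$ is a square of $2^L\times2^L$ points, then $\Omega_w$ contains exactly the proportion $p(w)$ of $Q\cap\Omega$.
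\item Distinct words of equal length have non-proportional matrices.
\item $\|M_w^{\pm1}\|\leq2^{O(\kappa(w))}$, and the entries of $M_w$ lie in $2^{-\kappa(w)}\Z$.
\item $d(gx,gy)=d(x,y)\sqrt{g'(x)g'(y)}$ and $2^{-\sigma(g)}\leq g'(x)\leq2^{-\sigma(g)}d(x,x_g)^{-2}$.
\item $d(gx,\theta(g))\leq|\det g|/(\|g\|\,\|gz\|)$ for a unit vector $z\in x$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 3 follows from Cramer's rule and the boundedness of the $M_a$. The description of $\Omega_w$ follows by induction on the length. By part 3 this set is a union of residue classes modulo $2^{\kappa(w)+1}$. Its Haar measure is $p(w)$ times that of $\Omega$, which proves part 1. If $M_w=cM_{w'}$, then $c$ is rational and $\Omega_w=c^{-1}\Omega_{w'}$. Both sets lie in $\Omega$, so $c$ is a $2$-adic unit. Hence $\Omega_w=\Omega_{w'}$ and $w=w'$. Parts 4 and 5 follow from $\det(gz,gz')=\det g\cdot\det(z,z')$ and the singular value decomposition.
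\end{proof}

By properties 3 and 4 of Definition \ref{scheme}, the classical theorems of Furstenberg and Le Page apply (see \cite[Part A, Chapters II and V]{BL}). We use them in the following form.

\begin{thm}\label{classical}
\begin{enumerate}
\item We have $\gamma>0$. There is a unique probability measure $\nu$ on $\PP$ with $\nu=\sum_ap_aM_a\nu$, and it has no atoms.
\item For each $\epsilon>0$ there is $c>0$ such that, for all large $n$ and every unit vector $z$, both $\log\|S_n\|$ and $\log\|S_nz\|$ lie within $\epsilon n$ of $\lambda n$ with probability at least $1-2^{-cn}$. The same holds for the transposed matrices $M_a^{\mathsf T}$.
\end{enumerate}
\end{thm}

Cram\'er's theorem gives the corresponding bounds for the sums of $\kappa$ and of $f$ along a random word.

We identify $\PP$ with $\R/\Z$ by the angle divided by $\pi$. For $s\geq0$ let $[x]_s$ be the dyadic interval of length $2^{-\lfloor s\rfloor}$ that contains $x$, and let $H$ denote Shannon entropy. The next statement is proved in Section \ref{entropy}.

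\begin{prop}\label{dimension}
If $x$ has law $\nu$, then $H([x]_m)/m\rightarrow1$ as $m\rightarrow\infty$.
\end{prop}

We turn it into a weight that measures how likely a word is once its output direction is known.

\begin{lem}\label{weights}
For every $\eta>0$ there are $\ell\geq1$ and $\phi:\A^\ell\times\PP\rightarrow(0,1]$ such that
\begin{enumerate}
\item $\sum_w\phi(w,y)\leq1$ for every $y$,
\item $\phi(w,y)\geq p(w)/2$, and $\log\phi(w,\cdot)$ is Lipschitz with a constant independent of $w$,
\item $\E[-\log\phi(w,M_wx)]\leq(2|\lambda|+\eta)\ell$ for every $x\in\PP$, where $w$ is a random word.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be large. Put $s=\lfloor\gamma\ell\rfloor$, $r=2^{-s+\eta\ell/4}$ and $I(w)=[\theta(M_w)]_s$. By Theorem \ref{classical} and part 5 of Lemma \ref{basic}, the event
$$E_x=\{d(M_wx,\theta(M_w))\leq r\}$$
has probability $1-o(1)$, uniformly in $x$. If $x$ has law $\nu$ and is independent of $w$, then $M_wx$ has law $\nu$. So Proposition \ref{dimension} gives
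$$H(I)\geq H([M_wx]_s)-\tfrac14\eta\ell-o(\ell)\geq\gamma\ell-\tfrac14\eta\ell-o(\ell).$$

For a dyadic interval $J$ let $P(J)$ be the probability that $I(w)=J$. Let $A=O(2^{\eta\ell/4})$ bound the number of intervals of length $2^{-s}$ that meet a ball of radius $2r$. Define
$$\psi(w,y)=\max\left(0,\min\left(1,\,2-\frac{d(y,\theta(M_w))}{r}\right)\right),\qquad \phi(w,y)=\frac{p(w)}{2}\left(1+\frac{\psi(w,y)}{A\,P(I(w))}\right).$$
Grouping the words according to $I(w)$ gives part 1. Part 2 holds because $P(I(w))$ takes finitely many positive values.

We always have $-\log\phi(w,M_wx)\leq\kappa(w)+1$, and on $E_x$ we may add $\log A+\log P(I(w))$ to the right-hand side. The variable $-\log P(I(w))$ has mean $H(I)$, and it exceeds $s+t$ with probability at most $2^{-t}$. So the complement of $E_x$ contributes $o(\ell)$ to its mean. The expectation in part 3 is therefore at most
$$h\ell+\log A-H(I)+o(\ell)\leq\left(h-\gamma+\tfrac12\eta\right)\ell+o(\ell).$$
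Since $h-\gamma=2|\lambda|$, the claim follows for large $\ell$.
\end{proof}

A stage of $k$ rounds typically shrinks norms by the factor $2^{\lambda k}$. If it preserved normalized counting measure, each point would have about $2^{2|\lambda|k}$ preimages. The next proposition shows that this is nearly true as an upper bound, once a small set has been removed.

\begin{prop}\label{stage}
There is $B\geq1$ with the following property. For every $\eta>0$ there is $c(\eta)>0$ such that for all large $k$ there is a set $R(\eta,k)\subseteq\Omega\cap\Z^2$ satisfying:
\begin{enumerate}
\item every $z\in R(\eta,k)$ has $k$ digits $a_1,\ldots,a_k$, and for all $j\leq k$,
$$\left|\log\frac{\|T^jz\|}{\|z\|}-\lambda j\right|\leq\eta k,\qquad\left|\sum_{i\leq j}f(a_i)-\bar fj\right|\leq\eta k;$$
\item every point has at most $2^{(2|\lambda|+\eta)k}$ preimages under $T^k$ in $R(\eta,k)$;
\item if $Y\geq2^{2Bk}$, at most $2^{-c(\eta)k}Y^2$ points of $\Omega\cap\Z^2$ of norm at most $Y$ lie outside $R(\eta,k)$.
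\end{enumerate}
\end{prop}

\begin{proof}
Take $\ell$ and $\phi$ from Lemma \ref{weights} for $\eta/4$. Cut a word $w$ of length $k$ into blocks $w_1,\ldots,w_b$ of length $\ell$, followed by a remainder $w'$ of length less than $\ell$. For $x\in\PP$ put $y_j=M_{w_j}\cdots M_{w_1}x$ and
$$\Phi(w,x)=p(w')\prod_{j=1}^b\phi(w_j,y_j).$$
Let $R(\eta,k)$ consist of the points $z$ that satisfy part 1 and whose word $w$ satisfies $\Phi(w,\R z)\geq2^{-(2|\lambda|+\eta)k}$.

Fix a line $y$ and take $x=M_w^{-1}y$. Then $y_j$ depends only on $y$ and on the letters after the block $w_j$. Summing over $w_1,w_2,\ldots,w_b,w'$ in this order gives
$$\sum_w\Phi(w,M_w^{-1}y)\leq1.$$
Since $z$ is determined by $w$ and $T^kz$, part 2 follows.

For part 3, fix a non-zero vector $z_0$ and let $w$ be a random word of length $k$. We claim that, outside an event whose probability is exponentially small in $k$ uniformly in $z_0$,
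\begin{itemize}
\item[(i)] $\kappa(w)\leq2hk$;
\item[(ii)] the bounds of part 1 hold with $\eta/2$ in place of $\eta$, for $z_0$ and the vectors $M_{a_j}\cdots M_{a_1}z_0$;
\item[(iii)] $-\log\Phi(w,\R z_0)\leq(2|\lambda|+\eta/2)k$.
\end{itemize}
Item (i) is Cram\'er's theorem. For (ii), choose a small $\eta'>0$. The indices $j\geq\eta'k$ are covered by Theorem \ref{classical} and Cram\'er's theorem. For smaller $j$, both quantities are bounded by a constant times $\sum_{i\leq\eta'k}\kappa(a_i)$, which is at most $2h\eta'k$ outside an exponentially unlikely event.

For (iii), put $\xi_j=-\log\phi(w_j,y_j)$, so that $0\leq\xi_j\leq\kappa(w_j)+1$. Given the earlier blocks, $\xi_j$ has mean at most $(2|\lambda|+\eta/4)\ell$ and a uniformly bounded exponential moment. For small $t>0$ the conditional mean of $2^{t\xi_j}$ is therefore at most $2^{t(2|\lambda|+\eta/3)\ell}$. Markov's inequality, together with the exponential tail of $\kappa(w')$, gives (iii).

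Now tile $\Z^2$ by squares $Q$ of side $2^L$, where $L=\lceil2hk\rceil+1$. Suppose that $Q$ has a corner $z_0$ with $\|z_0\|\geq2^{Bk}$. If $B$ is large enough, independently of $\eta$, then part 3 of Lemma \ref{basic} gives
$$\|Mz-Mz_0\|\leq2^{-k}\|Mz_0\|$$
for all $z\in Q$ and every matrix $M$ of a prefix of a word satisfying (i). Replacing $z_0$ by $z$ thus changes the logarithms of the norms by $O(2^{-k})$. By the Lipschitz bound it changes $\log\Phi$ by $O_\eta(k2^{-k})$. Hence $Q\cap\Omega_w\subseteq R(\eta,k)$ for every word $w$ satisfying (i)--(iii). By part 1 of Lemma \ref{basic}, these sets cover all but an exponentially small proportion of $Q\cap\Omega$. The remaining squares contain $O(2^{2Bk})=O(2^{-2Bk}Y^2)$ points, and part 3 follows.
\end{proof}

We can now follow the orbit through all stages.

\begin{thm}\label{descent}
For every $0<\epsilon<1$ there is $c>0$ such that the following holds, with $n=\log X$, for all but $O(X^{2-c})$ points $z\in\Omega\cap\Z^2$ of norm at most $X$. For every $j\leq(1-\epsilon)n/|\lambda|$ the point $z$ has $j$ digits $a_1,\ldots,a_j$, and
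$$\left|\log\|T^jz\|-n-\lambda j\right|\leq\epsilon n,\qquad\left|\sum_{i\leq j}f(a_i)-\bar fj\right|\leq\epsilon n.$$
\end{thm}

\begin{proof}
Put $k=\lfloor\epsilon n/(2B)\rfloor$, and let $J$ be the least integer with $J|\lambda|\epsilon/(2B)>1-\epsilon$. Then $Jk\geq(1-\epsilon)n/|\lambda|$ for large $n$, and
$$n+\lambda jk\geq\epsilon n\geq2Bk\qquad(0\leq j<J).$$
Choose $\eta_{J-1},\eta_{J-2},\ldots,\eta_0\in(0,1/J]$, in this order, such that
$$e_j:=\eta_0+\cdots+\eta_{j-1}\leq\tfrac14c(\eta_j)\qquad(0\leq j<J).$$
Suppose that $\|z\|\geq X^{1-\epsilon/2}$ and that $T^{jk}z\in R(\eta_j,k)$ for all $0\leq j<J$. Then the errors in part 1 of Proposition \ref{stage} add up to at most $k\leq\epsilon n/2$, so $z$ has the required properties.

There are $O(X^{2-\epsilon})$ points of smaller norm. It remains to count, for each $j<J$, the points $z$ for which $j$ is the first index with $T^{jk}z\notin R(\eta_j,k)$. For these,
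$$\|T^{jk}z\|\leq Y:=2^{n+\lambda jk+e_jk}.$$
By part 3 of the proposition there are at most $2^{-c(\eta_j)k}Y^2$ possible values of $T^{jk}z$. By part 2, applied to the $j$ earlier stages, each value comes from at most $2^{(2|\lambda|j+e_j)k}$ such points $z$. Their number is therefore at most
$$2^{2n+(3e_j-c(\eta_j))k}\leq X^2\,2^{-c(\eta_j)k/4}.$$
Since $J$ does not depend on $X$ and $k$ is of order $\log X$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_i$ be the exponent of the $i$-th scheme in Lemma \ref{examples}, so that $C_i=\bar f/|\lambda_i|$. Apply Theorem \ref{descent} with $2X$ in place of $X$, and put $j=\lfloor(1-\epsilon)n/|\lambda_i|\rfloor-1$. For every non-exceptional input, the first $j$ rounds cost $C_in+O(\epsilon n+1)$, and $\log\|T^jz\|=O(\epsilon n+1)$. By the worst-case bound the rest of the run costs $O(\epsilon n+1)$. As $\epsilon$ is arbitrary, this proves the second assertion. The exceptional inputs contribute $O(X^{-c}\log X)$ to the average, so the first assertion follows as well.
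\end{proof}

\section{A lower bound for the entropy of the direction}\label{entropy}

In this section we prove Proposition \ref{dimension}, following the strategy of \cite{Hoc,HS}. A word of length $n$ has entropy $hn$, but its output direction at the natural scale $2^{-\gamma n}$ can hold only $\gamma n$ bits. Since the matrices are well separated, the surplus must be visible at finer scales. There it acts on $\nu$ like an independent translation, and this increases the entropy unless the entropy is already maximal.

We also write $[\cdot]_s$ for dyadic cubes in $\R^4$. For a random variable $Y$ and a $\sigma$-algebra $\F$ put
$$H(Y;s,s'\mid\F)=H([Y]_{s'}\mid[Y]_s,\F)\qquad(0\leq s\leq s').$$
This is additive over adjacent ranges of scales, and it does not increase when $\F$ is enlarged. We collect three further properties.

\begin{lem}\label{tools}
Let $Y$ and $Y'$ take values in $\R/\Z=\PP$.
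\begin{enumerate}
\item If $Y'=Y+A+O(2^{-s-m})$ with $A$ being $\F$-measurable, then $H(Y';s,s+m\mid\F)=H(Y;s,s+m\mid\F)+O(1)$.
\item Let $a,L\geq0$ and let $g$ be an $\F$-measurable matrix. If $|\log g'(Y)+a|\leq L$ outside an event of probability $\epsilon$, then
$$H(gY;s+a,s+a+m\mid\F)=H(Y;s,s+m\mid\F)+O(1+L+\epsilon m).$$
\item If $U,V_1,\ldots,V_l$ are independent elements of a finite abelian group and the $V_j$ have the same law, then
$$H(U+V_1+\cdots+V_l)\leq H(U)+l\,\bigl(H(U+V_1)-H(U)\bigr).$$
\end{enumerate}
\end{lem}

\begin{proof}
In part 1, given $\F$, the intervals of $Y$ and $Y'$ at either scale determine each other up to $O(1)$ choices.

In part 2, conditioning on the indicator of the exceptional event changes each side by at most $1$. On that event both entropies lie in $[0,m+1]$. Off it, part 4 of Lemma \ref{basic} shows that $[Y]_b$ and $[gY]_{b+a}$ determine each other, given $\F$, up to $O(2^L)$ choices.

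Part 3 is the inequality of Kaimanovich and Vershik \cite{KV}. The increase in entropy caused by $V_j$ is the mutual information of $V_j$ and $U+V_1+\cdots+V_j$. By the data processing inequality this is at most the mutual information of $V_j$ and $U+V_j$.
\end{proof}

Throughout, $x$ has law $\nu$ and $\alpha=\limsup_mH([x]_m)/m\leq1$. As $\nu$ has no atoms, the mass of an arc tends to $0$ uniformly with its length.

\begin{lem}\label{windows}
Uniformly in $s\geq0$ we have $H(x;s,s+m)\geq H([x]_m)-o(m)$ as $m\rightarrow\infty$. Consequently $H([x]_m)/m\rightarrow\alpha$.
\end{lem}

\begin{proof}
Let $a_1,a_2,\ldots$ be random letters independent of $x$, and put $P_j=M_{a_1}\cdots M_{a_j}$. Let $g$ be the first $P_j$ with $\sigma(P_j)\geq s$. The measures $P_j\nu$ form a bounded martingale, so $gx$ has law $\nu$.

We show that $\sigma(g)-s$ is tight, uniformly in $s$. Write $P_{j+l}=P_jQ$, and choose a unit vector $z$, depending only on $P_j$, with $\|P_jQ\|\geq\|P_j\|\,\|Q^{\mathsf T}z\|$. Theorem \ref{classical} and $\gamma>0$ show that, given $P_j$, the event $\sigma(P_{j+l})\leq\sigma(P_j)+1$ has probability exponentially small in $l$. So the expected number of visits of $\sigma(P_j)$ to an interval of length $1$ is bounded. Since $\sigma(P_{j+1})\leq\sigma(P_j)+\sigma(M_{a_{j+1}})$, we obtain
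$$\Pr(\sigma(g)>s+L)\leq O(1)\sum_{i\geq0}\Pr(\sigma(M_{a_1})>L+i).$$
The right-hand side tends to $0$ as $L\rightarrow\infty$, because $\sigma(M_a)\leq\kappa(a)+O(1)$.

By part 4 of Lemma \ref{basic}, $\log g'(x)+s$ is then also tight, uniformly in $s$. Part 2 of Lemma \ref{tools} gives
$$H(gx;s,s+m)\geq H(gx;s,s+m\mid g)\geq H([x]_m)-o(m).$$
Summing over $s=0,m,2m,\ldots$ shows that the lower limit of $H([x]_n)/n$ is at least $H([x]_m)/m-o(1)$, which proves the second claim.
\end{proof}

Now let $n$ be large, and let $g=S_n=M_w$ be independent of $x$. Write $R_\theta$ for the rotation by the angle $\theta$ and $D_\sigma=\mathrm{diag}(2^{\sigma/2},2^{-\sigma/2})$. The matrix $\hat g=|\det g|^{-1/2}g$ has the form $R_\theta D_{\sigma(g)}O$ with $0\leq\theta<\pi$ and $O$ orthogonal. Put
$$j=\lfloor\sigma(g)\rfloor,\qquad G=R_{2^{-j}\lfloor2^j\theta\rfloor}D_j,\qquad K=G^{-1}\hat g.$$
Then $|\det K|=1$ and $\|K\|=O(1)$. We regard $K$ as a point of $\R^4$.

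\begin{lem}\label{surplus}
There is $0<c<1$ such that for all large $n$ there are integers $t\geq N$, both of order $n$, with $H(K;t,t+N\mid G)\geq cN$.
\end{lem}

\begin{proof}
The variable $j$ has mean $\gamma n+o(n)$, and hence entropy $O(\log n)$. Given $j$, there are $O(2^j)$ values of $G$. So $H(G)\leq\gamma n+o(n)$.

Consider two distinct words of length $n$ with $\kappa\leq2hn$. By parts 2 and 3 of Lemma \ref{basic}, their matrices, viewed as vectors in $\R^4$, have a $2\times2$ minor of size at least $2^{-4hn}$. The same holds after normalization, and the normalized matrices have norm $2^{O(n)}$. So if the two words have the same $G$, their values of $K$ are at least $2^{-O(n)}$ apart. Hence there is a constant $b$ such that $G$ and $[K]_{bn}$ determine $w$ on the event $\kappa(w)\leq2hn$.

We have $H(w)=hn$. The complementary event has probability $o(1)$, and it contributes $o(n)$ to the mean of $\kappa(w)=-\log p(w)$. With $\beta=h-\gamma>0$ we conclude that
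$$H([K]_{bn}\mid G)\geq\beta n-o(n).$$
Fix an integer $J\geq\max(2,9b/\beta)$ and put $N=\lceil bn/J\rceil$. Then $H([K]_N\mid G)\leq4N+O(1)\leq\beta n/2$. So one of $t=N,2N,\ldots,(J-1)N$ satisfies $H(K;t,t+N\mid G)\geq\beta n/(2J)-o(n)$.
\end{proof}

Fix such $c$, $t$ and $N$. Let $\B$ be the $\sigma$-algebra generated by $G$ and $[K]_t$, and let $\C$ be generated by $\B$ and $[x]_t$. On each atom of $\B$ choose a possible value $K_0$ of $K$, and let $x_0$ be the left endpoint of $[x]_t$.

Let $K_1=K,K_2,\ldots$ be conditionally independent copies of $K$ given $\B$, all independent of $x$. Define
$$V_j=K_0^{-1}K_jx_0-x_0,\qquad W_l=x+V_1+\cdots+V_l,\qquad F(l)=H([W_l]_{t+N}\mid\C).$$
Here $K_0^{-1}K_jx_0$ denotes the projective action, and $V_j$ is regarded as a real number of size $O(2^{-t})$.

\begin{lem}\label{upper}
For each fixed $l$ we have $F(l)\leq\alpha N+o(n)$.
\end{lem}

\begin{proof}
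By Lemma \ref{windows}, $F(0)=H(x;t,t+N)=\alpha N+o(n)$.

The circle map $K_0^{-1}K$ is within $O(2^{-t})$ of the identity in the $C^1$ norm. Since $t\geq N$, the point $Y=K_0^{-1}Kx$ satisfies
$$Y=x+V_1+O(2^{-t-N}).$$
We have $gx=GK_0Y$, and $GK_0$ is $\C$-measurable. By the chain rule, $(GK_0)'(Y)$ is within a constant factor of $g'(x)$. By Theorem \ref{classical}, $\log g'(x)=-\gamma n+o(n)$ with probability $1-o(1)$. Parts 1 and 2 of Lemma \ref{tools} now give
\begin{align*}
F(1)&=H(Y;t,t+N\mid\C)+O(1)=H(gx;t+\gamma n,t+\gamma n+N\mid\C)+o(n)\\
&\leq H(gx;t+\gamma n,t+\gamma n+N)+o(n)=\alpha N+o(n).
\end{align*}
The last step uses that $gx$ has law $\nu$.

Given $\C$, the variables $x,V_1,\ldots,V_l$ are independent and the $V_j$ have the same law. Rounding them to multiples of $2^{-t-N}$ changes the entropies in question by $O_l(1)$. Part 3 of Lemma \ref{tools} therefore yields
$$F(l)\leq F(0)+l\,(F(1)-F(0))+O_l(1)\leq\alpha N+o(n).\qedhere$$
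\end{proof}

\begin{lem}\label{lower}
Suppose that $\alpha<1$. Then there are $\epsilon>0$ and $l$, both independent of $n$, such that $F(l)\geq(\alpha+2\epsilon)N-o(n)$.
\end{lem}

\begin{proof}
Put $\epsilon=(1-\alpha)c/64$ and $q=\lceil32/c\rceil$. We will take $l=4^m$ with $m$ large but fixed. The scale $i$ ranges over the integers in $[t+m,t+N-q]$.

We first find many scales at which $K$ fluctuates. For a given $i$, let $\tilde K$ be a conditionally independent copy of $K$ given $\B$ and $[K]_i$. Call the pair \textit{separated} if $\|K-\tilde K\|_\infty>2^{-i-q}$, and let $\pi_i$ be the probability of this event given $\B$. If the pair is not separated, $\tilde K$ leaves at most $3^4$ choices for $[K]_{i+q}$. Hence
$$H(K;i,i+q\mid\B)=H(K;i,i+q\mid\B,\tilde K)\leq8+4q\,\E\pi_i.$$
By Lemma \ref{surplus}, the average of the left-hand side over $i$ is at least $cq-o(1)$. So the average of $\E\pi_i$ is at least $c/8$ for large $n$. Call $i$ \textit{active} on an atom of $\B$ if $\pi_i\geq c/16$ there. The expected proportion of active scales is then at least $c/16$.

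Now fix an atom of $\B$ and a scale $i$. We show that on this atom, for $m$ and then $n$ large,
\begin{equation}\label{twobounds}
H(W_l;i-m,i\mid\C)\geq\begin{cases}(\alpha-\epsilon)m&\text{for every $i$},\\ (1-2\epsilon)m&\text{if $i$ is active}.\end{cases}
\end{equation}
For the first bound, condition also on $K_1,\ldots,K_l$. Then $W_l$ is a known translate of $x$, and $[x]_{i-m}$ determines $[x]_t$. So the entropy is at least $H(x;i-m,i)-O(1)$, and Lemma \ref{windows} applies.

Suppose that $i$ is active. Define $V$ and $\tilde V$ from $K$ and $\tilde K$ in the same way as the $V_j$. Write $K^{-1}\tilde K=1+E$. Then $\|E\|$ is comparable to $\|K-\tilde K\|_\infty\leq2^{-i}$. The matrix $1+E$ has determinant $1$, so $\operatorname{tr}E=O(\|E\|^2)$, and the traceless part of $E$ has norm comparable to $\|E\|$.

Let $z$ be a unit vector in $x_0$. Then $|V-\tilde V|$ is comparable to $|\det(z,Ez)|$, and $\det(z,Ez)$ is a quadratic form in $z$ whose largest coefficient is comparable to $\|E\|$. Thus $|V-\tilde V|=O(2^{-i})$ always. For a separated pair, $|V-\tilde V|\geq\zeta2^{-i}$ unless $x_0$ lies in one of two arcs of length $O(\sqrt{2^q\zeta})$.

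The point $x_0$ is independent of the pair and lies within $2^{-t}$ of $x$. By Fubini's theorem and Markov's inequality we can therefore fix $\zeta>0$, independent of $m$, $n$, $i$ and the atom, with the following property. With probability at least $1-\epsilon$, the point $x_0$ satisfies
\begin{equation}\label{goodpoint}
\Pr\left(|V-\tilde V|\geq\zeta2^{-i}\;\middle|\;x_0\right)\geq\frac{\pi_i}{2}\geq\frac{c}{32}.
\end{equation}

Give each $K_j$ such a partner $\tilde K_j$, independently for $j=1,\ldots,l$ and independently of $x$. Condition on $x$ and on the unordered pairs $\{K_j,\tilde K_j\}$. Since each pair is exchangeable, $W_l$ is now a constant plus
$$\frac12\sum_{j=1}^l\pm(V_j-\tilde V_j),$$
with independent uniform signs. The variance of this sum is $O(l4^{-i})=O(4^{m-i})$. So $[W_l]_{i-m}$ has conditional entropy $O(1)$.

If \eqref{goodpoint} holds, then outside an event of probability exponentially small in $l$, at least $cl/64$ of the differences have size at least $\zeta2^{-i}$. Erd\H{o}s's form of the Littlewood--Offord lemma \cite{Erd} states that a random signed sum containing $l'$ terms of size at least $1$ lies in a given interval of length $1$ with probability $O(1/\sqrt{l'})$. Each value of $[W_l]_i$ therefore has conditional probability $O_{c,\zeta}(2^{-m})$. So $[W_l]_i$ has conditional entropy at least $m-O_{c,\zeta}(1)$. Averaging over the conditioning gives the second bound in \eqref{twobounds} when $m$ is large.

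Finally, each unit range of scales in $[t,t+N]$ lies in at most $m$ of the ranges $[i-m,i]$. Averaging \eqref{twobounds} over the atoms of $\B$, we get
$$F(l)\geq\frac1m\sum_iH(W_l;i-m,i\mid\C)\geq\left(\alpha-\epsilon+\frac{c}{16}(1-\alpha-\epsilon)\right)N-o(n).$$
By the choice of $\epsilon$, the factor in front of $N$ is at least $\alpha+2\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
Since $N$ is of order $n$, Lemmas \ref{upper} and \ref{lower} are incompatible if $\alpha<1$. So $\alpha=1$, and Lemma \ref{windows} completes the proof.
\end{proof}

\begin{rem}
For division steps we have $2<C_3<2.15$, whereas the worst-case bound quoted above has the constant $49/17\approx2.88$. The lower bound follows from $h=4$ and $\gamma>0$. For the upper bound, in the coordinates $(u,2v)$ a round is $2^{-e}$ times the map $(y,y')\mapsto(y',\xi y'-y)$, where $\xi=q2^{-e}$ has $\E\xi=1$ and $\E\xi^2=\frac97$. The second moments under these maps obey a linear recursion with characteristic polynomial $t^3-\frac27(t^2+t)-1$. All its roots have modulus less than $1.21$, so Jensen's inequality gives $\lambda_3\leq-2+\log1.1$.
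\end{rem}

\begin{rem}
Because the exceptional set has size $O(X^{2-c})$, both conclusions of Theorem \ref{main} persist on any set of $X^{2-o(1)}$ inputs, for instance on the coprime positive pairs. Moreover, for all but $O(X^{1-c/2})$ odd moduli $u\leq X$, the running time is within $\epsilon\log X$ of $C_i\log X$ for all but $O(X^{1-c/2})$ values $|v|\leq X$. We have no such result for a prescribed modulus.
\end{rem}

\begin{rem}
Our argument gives the leading term only. It does not show that $\nu$ is absolutely continuous, and it yields neither a spectral gap nor a central limit theorem. It also does not cover the variant of the plus-minus algorithm in which the counter is replaced by a true comparison of $|u|$ and $|v|$, since the matrices are then no longer independent.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BY} D. J. Bernstein and B.-Y. Yang, Fast constant-time gcd computation and modular inversion, \textit{IACR Trans. Cryptogr. Hardw. Embed. Syst.} 2019, no. 3, 340--398.
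\bibitem{BL} P. Bougerol and J. Lacroix, \textit{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem{Bre} R. P. Brent, Analysis of the binary Euclidean algorithm, in \textit{Algorithms and Complexity}, Academic Press, 1976, 321--355.
\bibitem{BK} R. P. Brent and H. T. Kung, A systolic algorithm for integer GCD computation, \textit{Proc. 7th IEEE Symposium on Computer Arithmetic}, 1985, 118--125.
\bibitem{DMV} B. Daireaux, V. Maume-Deschamps and B. Vall\'ee, The Lyapunov tortoise and the dyadic hare, \textit{Discrete Math. Theor. Comput. Sci. Proc.} AD (2005), 71--94.
\bibitem{Dix} J. D. Dixon, The number of steps in the Euclidean algorithm, \textit{J. Number Theory} 2 (1970), 414--422.
\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \textit{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
\bibitem{Eve} C. J. Everett, Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$, \textit{Adv. Math.} 25 (1977), 42--45.
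\bibitem{Hei} H. Heilbronn, On the average length of a class of finite continued fractions, in \textit{Number Theory and Analysis}, Plenum, 1969, 87--96.
\bibitem{Hoc} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \textit{Ann. of Math.} 180 (2014), 773--822.
\bibitem{HS} M. Hochman and B. Solomyak, On the dimension of Furstenberg measure for $SL_2(\R)$ random matrix products, \textit{Invent. Math.} 210 (2017), 815--875.
\bibitem{Ins1} M. Inselmann, On the average stopping time of the Collatz map in $\mathbb{F}_2[x]$, arXiv:2401.12781.
\bibitem{Ins2} M. Inselmann, An approximation of the Collatz map and a lower bound for its average total stopping time, arXiv:2402.03276.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \textit{Ann. Probab.} 11 (1983), 457--490.
\bibitem{Knu} D. E. Knuth, \textit{The Art of Computer Programming}, Vol. 2, 3rd ed., Addison-Wesley, 1997.
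\bibitem{Mor} I. D. Morris, A rigorous version of R. P. Brent's model for the binary Euclidean algorithm, \textit{Adv. Math.} 290 (2016), 73--143.
\bibitem{SZ} D. Stehl\'e and P. Zimmermann, A binary recursive gcd algorithm, in \textit{Algorithmic Number Theory (ANTS VI)}, Lecture Notes in Comput. Sci. 3076, Springer, 2004, 411--425.
\bibitem{Ter} R. Terras, A stopping time problem on the positive integers, \textit{Acta Arith.} 30 (1976), 241--252.
\bibitem{Val98} B. Vall\'ee, Dynamics of the binary Euclidean algorithm: functional analysis and operators, \textit{Algorithmica} 22 (1998), 660--685.
\bibitem{Val06} B. Vall\'ee, Euclidean dynamics, \textit{Discrete Contin. Dyn. Syst.} 15 (2006), 281--352.
\end{thebibliography}

\end{document}
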